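\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\nL}{\nabla_L}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Dual Attainment and Uniqueness of Geodesics\\ in the Matrix Monge--Kantorovich Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Wasserstein distance between density matrices is the value of a convex dynamic problem, whose dual is a supremum over subsolutions of a matrix Hamilton--Jacobi equation. We prove that this supremum is attained by a monotone potential for arbitrary, possibly singular, endpoints, and that the geodesic between the endpoints is unique. The argument covers the anticommutator metric, the logarithmic-mean metric of Carlen and Maas, and the discrete transport metric of a finite Markov chain. In the anticommutator case we show that the potential can be forced to jump, even for positive definite endpoints. We also show that in dimension $n\ge4$ it grows at most like $t^{-1+1/(2^{n-2}-1)}$ at a singular endpoint, and that this exponent is optimal.
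\end{abstract}

\section{Introduction}

Optimal mass transport, which goes back to Monge and Kantorovich, asks for the cheapest way of rearranging one distribution of mass into another. Much of the classical theory rests on two facts: the dual problem has a solution, and this solution singles out the optimal transport; see \cite{Villani}. In the fluid dynamical formulation of Benamou and Brenier \cite{BB}, one minimizes a kinetic energy under a continuity equation, and the dual variables are subsolutions of a Hamilton--Jacobi equation.

This formulation was carried over to density matrices by Chen, Georgiou and Tannenbaum \cite{CGT} and by Carlen and Maas \cite{CM17,CM20}. For the \emph{anticommutator} metric of \cite{CGT}, Chen, Gangbo, Georgiou and Tannenbaum \cite{CGGT} proved strong duality between positive definite endpoints, with a supremum over $W^{1,2}$ subsolutions. They obtained a maximizer under the hypothesis that a minimizing path stays positive definite. Wirth \cite{Wirth} extended the duality formula to all operator means, again for positive definite endpoints, and left the existence of maximizers open. On graphs, Gangbo, Li and Mou \cite{GLM} showed that geodesics may touch the boundary of the simplex, and found maximizers of locally bounded variation when a Poincar\'e constant is positive at both endpoints. Our relaxation of the dual problem is modeled on theirs. Erbar, Maas and Wirth \cite{EMW} gave another proof of duality on graphs, and recorded that uniqueness of geodesics was unknown for the discrete metrics of \cite{CHLZ,Maas,Mielke}. For an unbalanced variant of these metrics, uniqueness was recently obtained in \cite{MWX}, conditionally on the strict positivity of geodesics.

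In the present paper we show that the dual problem has a maximizer for every operator mean and all endpoints at finite distance (Theorem~\ref{thm:main}). We deduce that the geodesic is unique and of class $C^1$ on $(0,1)$. When both endpoints are singular, uniqueness uses a mild lower bound on the mean, which holds for the anticommutator, logarithmic and geometric means and cannot be omitted. Uniqueness for the discrete metric follows (Corollary~\ref{cor:geo}). We then return to the setting of \cite{CGGT} and determine how regular the maximizer is. It need not exist in $W^{1,1}$, even for positive definite endpoints (Proposition~\ref{pr:jump}). At a singular endpoint it may be unbounded, and we find the exact worst-case rate in every dimension $n\ge4$ (Theorem~\ref{thm:rate} and Proposition~\ref{pr:blow}).

\section{Continuity equation and transport distance}

In this section, we fix a framework which contains the metrics mentioned above. Let $\cH$ be the space of $n\times n$ Hermitian matrices, $\cH_+$ the positive semidefinite cone, $\cD=\{\rho\in\cH_+\mid\tr\rho=1\}$, and $\cD_+$ the set of positive definite elements of $\cD$. For matrices or block columns we write
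\[
\langle m;b\rangle=\tr(m^*b),\qquad m\cdot b=\operatorname{Re}\langle m;b\rangle,\qquad \|m\|^2=m\cdot m .
\]
The matrix units are denoted by $E_{ij}$. Constants $c,C>0$ may depend on the data of the problem, but not on time.

Let $\{L_1,\dots,L_N\}\subset\mC^{n\times n}$ be closed under adjoints. The \emph{gradient} of $X\in\cH$ is the block column $\nL X=([L_k,X])_k\in\mC^{nN\times n}$. The space $\ker(\nL)$ is the Hermitian part of a unital $*$-algebra, so the orthogonal projection $\proj$ onto it is a positive unital map. Since the dimension is finite,
\begin{equation}\label{eq:PW}
\|X-\proj X\|\le C\|\nL X\|.
\end{equation}

For $x,y\ge0$ and $0<\xi<1$ let $H_\xi(x,y)=xy/(\xi x+(1-\xi)y)$, with $H_\xi(0,0)=0$, and let $H_0(x,y)=x$, $H_1(x,y)=y$. We fix nonzero finite positive measures $\nu_k$ on $[0,1]$ and set
\[
\Lambda_k(x,y)=\int_{[0,1]}H_\xi(x,y)\,d\nu_k(\xi).
\]
These are exactly the nonzero operator connections of Kubo and Ando \cite{KA}. The class contains the arithmetic, logarithmic, geometric and harmonic means, and is stable under rescaling of either variable. If $\rho\in\cH_+$ has eigenvalues $p_i$ and $v\in\mC^{nN\times n}$, we define $M_\rho v$, in an eigenbasis of $\rho$, by multiplying the $(i,j)$ entry of $v_k$ by $\Lambda_k(p_i,p_j)$. The operator $M_\rho$ depends continuously on $\rho$. We set
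\[
Q_\rho(v)=\langle v;M_\rho v\rangle,\qquad F(\rho,m)=\sup_{b}\Bigl\{b\cdot m-\frac12Q_\rho(b)\Bigr\}.
\]

Given $\rho_0,\rho_1\in\cD$, a pair $\rho\in W^{1,2}(0,1;\cH)$, $m\in L^2(0,1;\mC^{nN\times n})$ is \emph{admissible} if $\rho$ takes values in $\cD$, joins $\rho_0$ to $\rho_1$, and satisfies the \emph{continuity equation}
\begin{equation}\label{eq:CE}
\langle X;\dot\rho\rangle=\nL X\cdot m\qquad\text{a.e., for all }X\in\cH.
\end{equation}
The \emph{Wasserstein distance} is defined by
\begin{equation}\label{eq:primal}
\frac12W_2(\rho_0,\rho_1)^2=i_0:=\inf\Bigl\{\int_0^1F(\rho,m)\,dt\ \Big|\ (\rho,m)\text{ admissible}\Bigr\}.
\end{equation}
By \eqref{eq:CE}, $\proj\rho(t)$ is constant. We therefore assume throughout that
\begin{equation}\label{eq:stand}
\proj\rho_0=\proj\rho_1=:\bar\rho>0 .
\end{equation}
This holds for all $\rho_0,\rho_1\in\cD$ if $\ker(\nL)$ is spanned by $I$. In general, positivity of $\bar\rho$ is automatic if an endpoint lies in $\cD_+$. It can always be arranged by restricting to the range of $\bar\rho$, which is invariant under the $L_k$ and carries every admissible path.

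We speak of the \emph{anticommutator case} when $L_k=L_k^*$ and $\Lambda_k(x,y)=y$. Then $M_\rho v=v\rho$ and $Q_\rho(v)=\tr(\rho v^*v)$, and \eqref{eq:primal} is the relaxed problem of \cite{CGGT}. The metric of \cite{CM17} corresponds to rescaled logarithmic means; see Remark~\ref{rem:CM}. Some of our statements use the condition
\begin{equation}\label{eq:P}
\Lambda_k(x,1)\ge c\,x^\alpha\quad\text{for all $k$ and $x\in(0,1]$, for some }\alpha\in[0,1).\tag{P}
\end{equation}
It holds with $\alpha=0$ in the anticommutator case, and with $\alpha=\frac12$ for rescaled arithmetic, logarithmic and geometric means.

\section{Quadratic forms and a Lipschitz estimate}

In this section, we collect the properties of $Q$ and $F$ that are needed later. Since $H_\xi(x,y)$ lies between $x$ and $y$,
\begin{equation}\label{eq:bounds}
c\,(\min_ip_i)\|v\|^2\le Q_\rho(v)\le C(\max_ip_i)\|v\|^2 .
\end{equation}
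For the logarithmic mean, $\rho\mapsto M_\rho$ is not Lipschitz. The second part of the next lemma is a substitute for this property.

\begin{lemma}\label{le:lip}
Let $\rho,\rho'\in\cH_+$ and $v\in\mC^{nN\times n}$.
\begin{enumerate}
\item[(i)] $Q_{\rho+\rho'}(v)\ge Q_\rho(v)+Q_{\rho'}(v)$. In particular, $\rho\mapsto Q_\rho(v)$ is concave.
\item[(ii)] If equality holds in (i), then $\|M_\rho v-M_{\rho'}v\|\le C\|v\|\,\|\rho-\rho'\|$, where $C=2\max_k\nu_k([0,1])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M^\xi_\rho$ be the operator on $\mC^{n\times n}$ associated with $H_\xi$. For $0<\xi<1$ we use the variational formula for parallel sums (cf.\ \cite{AD}),
\begin{equation}\label{eq:parallel}
\langle v_k;M^\xi_\rho v_k\rangle=\min\bigl\{(1-\xi)\tr(a^*\rho a)+\xi\tr(b\rho b^*)\ \big|\ (1-\xi)a+\xi b=v_k\bigr\}.
\end{equation}
In an eigenbasis of $\rho$ the problem splits entry by entry. This proves \eqref{eq:parallel}, and shows that every minimizing pair satisfies $\rho a=b\rho=M_\rho^\xi v_k$. It also shows that some minimizing pair satisfies $\|a\|\le\|v_k\|/(1-\xi)$ and $\|b\|\le\|v_k\|/\xi$.

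(i) The expression minimized in \eqref{eq:parallel} is linear in $\rho$, and so are $M^0_\rho$ and $M^1_\rho$. Integrate in $\xi$ and sum over $k$.

(ii) Equality must hold for each $k$ and $\nu_k$-almost every $\xi$. For such a $\xi\in(0,1)$, take a minimizing pair $(a,b)$ for $\rho+\rho'$ with the above bounds. It is then minimizing for both $\rho$ and $\rho'$, and so
\[
(M^\xi_\rho-M^\xi_{\rho'})v_k=(\rho-\rho')a=b(\rho-\rho').
\]
Using $a$ if $\xi\le\frac12$ and $b$ otherwise, we bound the norm by $2\|v_k\|\,\|\rho-\rho'\|$. The same bound is obvious for $\xi\in\{0,1\}$. Integrate in $\xi$.
\end{proof}

It follows that $F$ is convex and lower semicontinuous, that $F(\rho,m)\ge c\|m\|^2$ for $\rho\in\cD$, and that
\begin{equation}\label{eq:young}
F(\rho,m)+\tfrac12Q_\rho(b)\ge b\cdot m,\qquad\text{with equality if and only if }m=M_\rho b .
\end{equation}

\begin{lemma}\label{le:finite}
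We have $i_0<\infty$. If $(\rho,m)$ is a minimizer in \eqref{eq:primal}, then $F(\rho,m)$ is a.e.\ constant. In particular, $m$ is bounded and $\rho$ is Lipschitz.
\end{lemma}

\begin{proof}
Since $\bar\rho-\rho_0\perp\ker(\nL)$, there is $m_0$ with $\nL X\cdot m_0=\langle X;\bar\rho-\rho_0\rangle$ for all $X\in\cH$. The pair $\rho=(1-t^2)\rho_0+t^2\bar\rho$, $m=2tm_0$ solves \eqref{eq:CE}, and $F(\rho,m)$ is bounded by \eqref{eq:bounds}. We join $\bar\rho$ to $\rho_1$ in the same way.

For the second claim we argue as in \cite{CGGT}. If $\zeta\in C_c^1(0,1)$, the time change $t\mapsto t+\eps\zeta(t)$ produces an admissible pair of action $\int F(\rho,m)/(1+\eps\dot\zeta)\,dt$. Hence $\int\dot\zeta F(\rho,m)\,dt=0$.
\end{proof}

\section{Relaxation of the dual problem}

Let $\cB_*$ be the set of right-continuous maps $\lambda:(0,1)\to\cH$ such that
\begin{equation}\label{eq:HJ}
\langle\lambda(t)-\lambda(s);\sigma\rangle+\frac12\int_s^tQ_\sigma(\nL\lambda)\,dr\le0\qquad\text{for all }\sigma\in\cH_+,\ 0<s<t<1 .
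\end{equation}
Such a map is nonincreasing in the matrix order, and so is of locally bounded variation. The set $\cB=\cB_*\cap W^{1,2}(0,1;\cH)$ consists of the usual Hamilton--Jacobi subsolutions. In the anticommutator case these are the solutions of $\dot\lambda+\frac12(\nL\lambda)^*\nL\lambda\le0$. The dual functional is
\[
J(\lambda)=\lim_{t\to1}\langle\lambda(t);\rho_1\rangle-\lim_{s\to0}\langle\lambda(s);\rho_0\rangle
=\inf_{s<t}\bigl\{\langle\lambda(t);\rho_1\rangle-\langle\lambda(s);\rho_0\rangle\bigr\}\in[-\infty,\infty).
\]
Adding a constant element of $\ker(\nL)$ to $\lambda$ affects neither \eqref{eq:HJ} nor $J$. We call $\lambda$ \emph{normalized} if $\proj\lambda(\frac12)=0$. The substitution $\lambda(t)\mapsto-\lambda(1-t)$ exchanges the two endpoints, so we state estimates near $t=0$ only.

\begin{lemma}\label{le:weak}
Let $(\rho,m)$ be admissible and of finite action, and let $\lambda\in\cB_*$. Then $J(\lambda)\le\int_0^1F(\rho,m)\,dt$. If equality holds, then
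\begin{equation}\label{eq:opt}
m=M_\rho\nL\lambda\quad\text{a.e.},\qquad \langle d\lambda;\rho\rangle+\tfrac12Q_\rho(\nL\lambda)\,dt=0\quad\text{on }(0,1).
\end{equation}
Conversely, if $\lambda$ is bounded, then \eqref{eq:opt} implies equality.
\end{lemma}

\begin{proof}
Set $\Psi(t)=\int_0^tF(\rho,m)\,dr-\langle\lambda(t);\rho(t)\rangle$. By \eqref{eq:CE},
\[
d\Psi=\Bigl(F(\rho,m)+\tfrac12Q_\rho(\nL\lambda)-\nL\lambda\cdot m\Bigr)dt+\Bigl(-\langle d\lambda;\rho\rangle-\tfrac12Q_\rho(\nL\lambda)\,dt\Bigr).
\]
The first term is nonnegative by \eqref{eq:young}. So is the second, as one sees from \eqref{eq:HJ} by approximating $\rho$ uniformly by step functions. The same computation on $[0,t]$, with $\lambda(\cdot+\eps)$ in place of $\lambda$, gives
\[
\langle\lambda(t+\eps);\rho(t)\rangle-\langle\lambda(\eps);\rho_0\rangle\le\int_0^tF(\rho,m)\,dr .
\]
Hence $\Psi(t)\ge-\lim_{\eps\to0}\langle\lambda(\eps);\rho_0\rangle$. Using $\lambda(\cdot-\eps)$ on $[t,1]$, we find likewise that $\Psi(t^-)\le\int_0^1F\,dr-\lim_{\eps\to0}\langle\lambda(1-\eps);\rho_1\rangle$. Therefore
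\[
0\le\Psi(1^-)-\Psi(0^+)\le\int_0^1F(\rho,m)\,dt-J(\lambda),
\]
and the second inequality is an equality when $\lambda$ is bounded. Finally, $d\Psi=0$ is equivalent to \eqref{eq:opt}.
\end{proof}

For $0<t\le\frac12$ we write $u(t)=\lambda(t)-\lambda(\frac12)\ge0$. The next estimate requires no nondegeneracy of the endpoints.

\begin{lemma}\label{le:apriori}
There is a constant $C$ such that every normalized $\lambda\in\cB_*$ with $J(\lambda)\ge0$ satisfies
\[
\|\lambda(t)\|\le\frac{C}{t(1-t)}\quad\text{on }(0,1),\qquad\langle u(t);\rho_0\rangle\le C\quad\text{on }(0,\tfrac12].
\]
\end{lemma}

\begin{proof}
Let $\lambda^\perp=\lambda-\proj\lambda$ and $w(s)=\langle\lambda(s)-\lambda(1-s);\bar\rho\rangle\ge0$ for $0<s<\frac12$. By \eqref{eq:stand}, $\langle\lambda;\rho_i\rangle=\langle\lambda;\bar\rho\rangle+\langle\lambda^\perp;\rho_i\rangle$. Thus $J(\lambda)\ge0$ gives
\[
w(s)\le\|\lambda^\perp(s)\|+\|\lambda^\perp(1-s)\| .
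\]
By \eqref{eq:HJ} with $\sigma=\bar\rho$, together with \eqref{eq:bounds} and \eqref{eq:PW}, we have for $s<s'<\frac12$
\[
w(s)\ge w(s')+2c\int_s^{s'}\bigl(\|\lambda^\perp(r)\|^2+\|\lambda^\perp(1-r)\|^2\bigr)dr\ge w(s')+c\int_s^{s'}w^2\,dr=:z(s).
\]
If $w(s')>0$, then $(1/z)'\ge c$ on $(0,s')$, and so $w(s')\le1/(cs')$. Since $\bar\rho>0$ and $\lambda$ is monotone, we get $\|\lambda(t)-\lambda(\frac12)\|\le C/(t(1-t))$. Moreover $\int_{1/4}^{3/4}\|\lambda^\perp\|^2dt\le Cw(\frac14)\le C$. These two facts bound $\lambda(\frac12)=\lambda^\perp(\frac12)$, which proves the first estimate. The second follows from $\langle\lambda(t);\rho_0\rangle\le\langle\lambda(\frac12);\rho_1\rangle$, which is a consequence of $J(\lambda)\ge0$.
\end{proof}

The bound $1/t$ just fails to be integrable. To improve it, let $V_0$ be the range of $\rho_0$, let $V_{j+1}=V_j+\sum_kL_kV_j$, and let $P_j$ be the orthogonal projection onto $V_j$. The spaces $V_j$ stabilize at an index $d\le n-1$. Then $P_d\in\ker(\nL)$, so $\langle I-P_d;\bar\rho\rangle=\langle I-P_d;\rho_0\rangle=0$ and $P_d=I$. The identity $XL_kP_j=L_kXP_j-[L_k,X]P_j$ gives
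\begin{equation}\label{eq:layer}
\|XP_{j+1}\|\le C\bigl(\|XP_j\|+\|(\nL X)P_j\|\bigr).
\end{equation}
In the next lemma an exponent is lost at each layer, much as in Sturm's error bounds for linear matrix inequalities \cite{Sturm}.

\begin{lemma}\label{le:L1}
Assume \eqref{eq:P}, and let $\lambda$ be as in Lemma~\ref{le:apriori}. If $\tr(P_ju(t))=O(t^{-1+g})$ with $0<g\le1$, then $\tr(P_{j+1}u(t))=O(t^{-1+g(1-\alpha)/2})$. Consequently $\lambda\in L^1(0,1;\cH)$.
\end{lemma}

\begin{proof}
For $0<\delta\le1$, condition \eqref{eq:P} and the monotonicity of $\Lambda_k$ give $Q_{P_j+\delta I}(v)\ge c\delta^\alpha\|vP_j\|^2$. We apply \eqref{eq:HJ} with $\sigma=P_j+\delta I$ and $\delta=t^g$, and obtain
\[
c\,t^{g\alpha}\int_{t/2}^t\|(\nL\lambda)P_j\|^2dr\le\langle u(t/2);P_j+t^gI\rangle\le Ct^{-1+g}.
\]
Hence $\|(\nL\lambda(r))P_j\|^2\le Ct^{-2+g(1-\alpha)}$ for some $r\in(t/2,t)$. Also $\|u(r)P_j\|^2\le\|u(r)\|\tr(P_ju(r))\le Ct^{-2+g}$. By \eqref{eq:layer},
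\[
\tr(P_{j+1}u(t))\le\tr(P_{j+1}u(r))\le Ct^{-1+g(1-\alpha)/2}.
\]
By Lemma~\ref{le:apriori}, the hypothesis holds with $j=0$ and $g=1$. After $d$ steps we find that $\tr u$ is integrable near $0$.
\end{proof}

\section{Strong duality and uniqueness of geodesics}

We can now state and prove the main result.

\begin{thm}\label{thm:main}
Let $\rho_0,\rho_1\in\cD$ satisfy \eqref{eq:stand}.
\begin{enumerate}
\item[(i)] Both the primal and the relaxed dual problem have solutions, and
\[
\min_{(\rho,m)\ \mathrm{admissible}}\int_0^1F(\rho,m)\,dt=\sup_{\lambda\in\cB}J(\lambda)=\max_{\lambda\in\cB_*}J(\lambda).
\]
Every maximizer is integrable if \eqref{eq:P} holds, and is of bounded variation on $(0,1)$ if $\rho_0,\rho_1\in\cD_+$.
\item[(ii)] Any minimizer and any maximizer are related by \eqref{eq:opt}, and $\rho$ is of class $C^1$ on $(0,1)$.
\item[(iii)] If \eqref{eq:P} holds, or if one of the endpoints lies in $\cD_+$, then the minimizer is unique.
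\end{enumerate}
\end{thm}

\begin{proof}
(i) We first exclude a duality gap, by a penalized form of the minimax argument of \cite{CGGT}. Let $\cA$ be the closed convex set of pairs $z=(\rho,m)\in L^2\times L^2$ with $\rho(t)\in\cD$ a.e. Define a continuous affine map $\cR:\cA\to W^{1,2}(0,1;\cH)$ by
\[
(\cR z,\lambda)_{W^{1,2}}=\langle\lambda(1);\rho_1\rangle-\langle\lambda(0);\rho_0\rangle-\int_0^1\bigl(\langle\dot\lambda;\rho\rangle+\nL\lambda\cdot m\bigr)dt .
\]
Then $\cR z=0$ if and only if $z$ is admissible. For $p\in\mathbb N$, the functional $\int F(z)\,dt+\frac p2\|\cR z\|^2$ is convex, lower semicontinuous and coercive on $\cA$. Let $z_p$ be a minimizer and $i_p\in[0,i_0]$ the minimum. A weak limit point $z$ of $(z_p)_p$ satisfies $\cR z=0$ and $\int F(z)\,dt\le\lim i_p$. Thus $z$ is a minimizer in \eqref{eq:primal}, and $i_p\to i_0$.

Put $\lambda=p\,\cR z_p$. The optimality of $z_p$ and the convexity of $F$ give
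\[
\int_0^1F(z)\,dt+(\cR z,\lambda)_{W^{1,2}}\ge\int_0^1F(z_p)\,dt+p\|\cR z_p\|^2\ge i_p\qquad\text{for all }z\in\cA .
\]
Let $h(t)=\max_{\sigma\in\cD}\{\langle\dot\lambda(t);\sigma\rangle+\frac12Q_\sigma(\nL\lambda(t))\}$, so that $h\in L^2(0,1)$. We take $z=(\sigma,M_\sigma\nL\lambda)$, where $\sigma(t)$ is a measurable choice of almost maximizers. This yields
\[
\langle\lambda(1);\rho_1\rangle-\langle\lambda(0);\rho_0\rangle-\int_0^1h\,dt\ge i_p .
\]
Hence $\lambda_p(t)=\lambda(t)-(\int_0^th\,dr)I$ belongs to $\cB$, and $J(\lambda_p)\ge i_p$. With Lemma~\ref{le:weak}, this shows that the suprema of $J$ over $\cB$ and $\cB_*$ both equal $i_0$.

We now normalize the $\lambda_p$. They are monotone, and locally uniformly bounded by Lemma~\ref{le:apriori}. By Helly's theorem, a subsequence converges at every point of $(0,1)$. The limit satisfies \eqref{eq:HJ} by dominated convergence, and $\langle\lambda(t);\rho_1\rangle-\langle\lambda(s);\rho_0\rangle\ge i_0$ for all $s<t$. Its right-continuous version is therefore a maximizer. The last two assertions follow from Lemmas~\ref{le:L1} and~\ref{le:apriori}.

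(ii) The relations \eqref{eq:opt} follow from (i) and Lemma~\ref{le:weak}. It remains to show that $M_\rho\nL\lambda$ is continuous. Fix $t_0$ and let $\Delta=\lambda(t_0^-)-\lambda(t_0)\ge0$. By \eqref{eq:opt}, the nonnegative function $\langle\Delta;\rho(t)\rangle$ vanishes at $t_0$. Its one-sided derivatives there therefore satisfy
\[
\nL\Delta\cdot M_{\rho(t_0)}\nL\lambda(t_0^-)\le0\le\nL\Delta\cdot M_{\rho(t_0)}\nL\lambda(t_0).
\]
Subtracting, we get $Q_{\rho(t_0)}(\nL\Delta)\le0$, that is, $M_{\rho(t_0)}\nL\Delta=0$.

(iii) Fix a maximizer $\lambda$. Reversing time if necessary, we know from Lemma~\ref{le:L1} or Lemma~\ref{le:apriori} that $\lambda$ is integrable on $(0,t)$ for every $t<1$. Let $(\rho,m)$ and $(\rho',m')$ be minimizers. Their average is a minimizer too. Applying \eqref{eq:opt} to all three, we find
\[
M_{\rho+\rho'}\nL\lambda=m+m'=M_\rho\nL\lambda+M_{\rho'}\nL\lambda\qquad\text{a.e.}
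\]
Thus Lemma~\ref{le:lip}(ii) applies with $v=\nL\lambda$, and \eqref{eq:CE} gives
\[
\|\dot\rho-\dot\rho'\|\le C\|m-m'\|\le C\|\lambda\|\,\|\rho-\rho'\|\qquad\text{a.e.}
\]
By Gronwall's lemma $\rho=\rho'$, and then $m=m'$.
\end{proof}

\begin{remark}\label{rem:CM}
In \cite{CM17,CM20,Wirth} there is an involution $k\mapsto k^*$ with $L_{k^*}=L_k^*$ and $\Lambda_{k^*}(x,y)=\Lambda_k(y,x)$, and the continuity equation is $\dot\rho=\sum_k[L_k^*,m_k]$. Equation \eqref{eq:CE} is its Hermitian part. The momentum $m=M_\rho\nL\lambda$ satisfies $m_{k^*}=-m_k^*$, so that $\sum_k[L_k^*,m_k]$ is Hermitian. Hence the two formulations have the same minimizers, and Theorem~\ref{thm:main} applies to these metrics on the full matrix algebra.
\end{remark}

For an irreducible reversible Markov chain on a finite set, with rates $q_{xy}$, and a mean $\Lambda$, the discrete transport distance is given by (see \cite{EMW})
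\[
\mathcal W^2=\inf\Bigl\{\int_0^1\frac12\sum_{x,y}\frac{V_{xy}^2}{\Lambda(q_{xy}r_x,q_{yx}r_y)}\,dt\ \Big|\ \dot r_x=\frac12\sum_y(V_{yx}-V_{xy})\Bigr\},
\]
where $r(t)$ is a path of probability vectors with prescribed endpoints.

\begin{cor}\label{cor:geo}
\begin{enumerate}
\item[(i)] Under \eqref{eq:P}, any $\rho_0,\rho_1\in\cD$ satisfying \eqref{eq:stand} are joined by exactly one constant speed $W_2$-geodesic.
\item[(ii)] If $\Lambda$ is the logarithmic, geometric or arithmetic mean, any two probability vectors are joined by exactly one constant speed $\mathcal W$-geodesic.
\end{enumerate}
\end{cor}

\begin{proof}
(i) The minimizer is a geodesic by Lemma~\ref{le:finite}. Let $\tilde\rho$ be any geodesic and $t\in(0,1)$. Run a minimizer from $\rho_0$ to $\tilde\rho(t)$ during $[0,t]$, and one from $\tilde\rho(t)$ to $\rho_1$ during $[t,1]$. The total action is $ti_0+(1-t)i_0$. By uniqueness, $\tilde\rho(t)=\rho(t)$.

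(ii) For each ordered pair with $q_{xy}>0$, take $L_{xy}=E_{xy}$ and $\Lambda_{xy}(s,t)=\frac12\Lambda(q_{xy}s,q_{yx}t)$. Then \eqref{eq:P} holds and $\ker(\nL)=\mathbb RI$. A discrete path $(r,V)$ gives the admissible pair $\rho=\diag(r)$, $m_{xy}=\frac12V_{xy}E_{xy}$, and $2F(\rho,m)$ is the discrete integrand. Conversely, an admissible pair gives the discrete path $r_x=\rho_{xx}$, $V_{xy}=2E_{xy}\cdot m_{xy}$. Its integrand is at most $2F(\rho,m)$, because Jensen's inequality gives $Q_\rho(b)\le Q_{\diag(r)}(b)$ whenever each block $b_{xy}$ is a multiple of $E_{xy}$. Thus $\mathcal W$ is a geodesic metric and $r\mapsto\diag(r)$ is an isometric embedding. Now apply (i).
\end{proof}

\section{Growth of the potential in the anticommutator case}

Throughout this section we are in the anticommutator case, $(\rho,m)$ is the minimizer, and $\lambda$ is a normalized maximizer. Write $\Gamma(X)=(\nL X)^*\nL X$. Then \eqref{eq:HJ} and \eqref{eq:opt} read
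\begin{equation}\label{eq:KKT}
m=(\nL\lambda)\rho,\qquad d\mu:=-d\lambda-\tfrac12\Gamma(\lambda)\,dt\ge0,\qquad d\mu\,\rho=0 .
\end{equation}
Set $U(t)=\int_0^t(1+\|u\|)\,dr$. This is finite by Lemma~\ref{le:L1}, and $t\|\lambda(t)\|\le CU(t)$ by monotonicity.

\begin{lemma}\label{le:first}
On $(0,\frac12]$ the following hold:
\begin{enumerate}
\item[(i)] $\lambda(t)P_0$ has a limit at $0$, from which it differs by $O(U(t))$;
\item[(ii)] $\lambda P_1$ is bounded;
\item[(iii)] $\tr(P_ju(t))\le Ct^{-1+2^{1-j}}$ for $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:KKT}, $d(\lambda\rho)=(\lambda\dot\rho-\frac12(\nL\lambda)^*m)\,dt$, and this density is $O(\|\lambda\|)$ by Lemma~\ref{le:finite}. Since $\lambda\rho_0=\lambda\rho+O(t\|\lambda\|)$, we obtain (i). Next, $(\nL\lambda)\rho_0=m+O(t\|\lambda\|)$ is bounded, so (ii) follows from \eqref{eq:layer}. For (iii), apply Lemma~\ref{le:L1} with $\alpha=0$, starting from $j=1$ and $g=1$.
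\end{proof}

In particular, $\lambda$ is bounded when $n=2$, and is $O(t^{-1/2})$ near $0$ when $n=3$. For $n\ge4$, a blow-up argument gives the optimal exponent.

\begin{thm}\label{thm:rate}
Let $n\ge4$ and $\gamma=1/(2^{n-2}-1)$. Then every maximizer satisfies
\[
\|\lambda(t)\|\le C\bigl(t(1-t)\bigr)^{-1+\gamma}.
\]
\end{thm}

\begin{proof}
If $d\le n-2$, this follows from Lemma~\ref{le:first}(iii), since $2^{3-n}\ge\gamma$. So let $d=n-1$, and note that
\[
\gamma\le\tfrac13,\qquad(1+\gamma)2^{1-d}=\gamma .
\]
Now $\dim V_j=j+1$. Choose an orthonormal basis with $V_j=\operatorname{span}(e_0,\dots,e_j)$. Then $\rho_0=E_{00}$, the $L_k$ are tridiagonal, and $\kappa_j:=\sum_k|(L_k)_{j,j-1}|^2>0$ for $1\le j\le d$. Put $\kappa_{d+1}=0$ and $\ell_j=\lambda_{jj}$. We have
\begin{equation}\label{eq:tri}
[L_k,X]e_j=-(L_k)_{j+1,j}Xe_{j+1}+O(\|XP_j\|),\qquad\ell_j(s)-\ell_j(t)\ge\frac12\int_s^t\|(\nL\lambda)e_j\|^2dr ,
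\end{equation}
where the term with $e_{j+1}$ is absent if $j=d$. The function $\ell_1$ is bounded and monotone, so $\psi(t):=\ell_1(t)-\ell_1(2t)$ is bounded on $(0,\frac14]$ and tends to $0$ as $t\to0$.

\smallskip\noindent\emph{Step 1: reduction to a bound on $\psi$.}
Suppose that $\psi\le C_0\omega$, where $\omega$ is nondecreasing and $t\le\omega(t)\le1$. Let $B_j(t)=t^{-1}(t\omega(t))^{2^{1-j}}$. Then $B_1=\omega$, $B_{j+1}^2=B_j/t$, and $1\le B_2\le B_3\le\cdots$. We claim that
\begin{equation}\label{eq:prop}
\frac1t\int_t^{2t}\|\lambda P_j\|^2dr\le CB_j(t)^2,\qquad-C\le\ell_j(t)\le CB_j(t)\qquad(2\le j\le d),
\end{equation}
where $C$ depends on $\omega$ only through $C_0$. Indeed, by \eqref{eq:tri},
\[
\int_t^{2t}\|\lambda P_{j+1}\|^2dr\le C\bigl(\ell_j(t)-\ell_j(2t)\bigr)+C\int_t^{2t}\|\lambda P_j\|^2dr .
\]
Also $\ell_{j+1}(t)$ lies between $\ell_{j+1}(\frac12)$ and the average of $\ell_{j+1}$ over $(t/2,t)$. The claim follows by induction from Lemma~\ref{le:first}(ii). For $\omega=t^\gamma$ we have $B_d=t^{-1+\gamma}$. It therefore suffices to prove that $\psi=O(t^\gamma)$, and we assume the contrary.

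\smallskip\noindent\emph{Step 2: blow-up.}
For $\eps>0$ choose $T$ at which $\psi(t)/(t^\gamma+\eps)$ is at least half of its supremum, and put $\theta=\psi(T)$. As $\eps\to0$ we have $\theta/T^\gamma\to\infty$, hence $T\to0$ and $\theta\to0$. Moreover $\psi(t)\le2\theta\max\{1,(t/T)^\gamma\}$. So Step 1 applies, uniformly for small $\eps$, with $\omega=\min\{1,\theta\max\{1,(t/T)^\gamma\}\}$. The scales $\beta_j=T^{-1}(T\theta)^{2^{1-j}}$, $1\le j\le d+1$, satisfy
\begin{equation}\label{eq:scales}
\beta_1=\theta,\quad T\beta_{j+1}^2=\beta_j,\quad\frac{\beta_j}{\beta_{j+1}}\to0,\quad\beta_1\beta_2=\Bigl(\frac{\theta}{T^{1/3}}\Bigr)^{3/2}\to\infty,\quad\frac{T\beta_d}{\theta}=\Bigl(\frac{T^\gamma}\theta\Bigr)^{1-2^{1-d}}\to0 .
\end{equation}
By \eqref{eq:prop}, $U(TR)=O(T\beta_d)=o(\theta)$ for each fixed $R$. Let $x_0=\lim_{t\to0}\lambda(t)e_0$. By Lemma~\ref{le:first}(i), $\lambda e_0=x_0+o(\theta)$ on $(0,TR]$.

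The functions
\[
w_1^\eps(s)=\frac{\ell_1(Ts)-\ell_1(T)}{\theta},\qquad w^\eps_j(s)=\frac{\ell_j(Ts)}{\beta_j}\quad(2\le j\le d)
\]
are nonincreasing and locally uniformly bounded. Along a sequence $\eps\to0$ they converge pointwise on $(0,\infty)$ to functions $w_j$, and $w_1(1)-w_1(2)=1$. By \eqref{eq:prop}, for $j\ge2$ we have $w_j\ge0$, and $w_j(s)\le Cs^{-1+(1+\gamma)/2}\to0$ as $s\to\infty$. Furthermore, $\|\lambda(Ts)P_j\|/\beta_{j+1}\to0$ in $L^2_{\rm loc}(0,\infty)$ for $j\ge1$. So \eqref{eq:tri} yields, with $w_{d+1}=0$,
\begin{equation}\label{eq:limit}
w_j(s)\ge w_j(R)+\frac{\kappa_{j+1}}2\int_s^Rw_{j+1}^2\,dr\qquad(0<s<R,\ 1\le j\le d).
\end{equation}
We shall use the optimality of $\lambda$ to show that equality holds.

\smallskip\noindent\emph{Step 3: the first layer.}
Let $A=\kappa_1^{-1}\sum_k\overline{(L_k)_{10}}\,(L_k-(L_k)_{00}I)$. We have $[L_k,X]e_0=(L_k-(L_k)_{00}I)Xe_0-(L_k)_{10}Xe_1$. Completing the square gives
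\begin{equation}\label{eq:square}
\Gamma(X)_{00}=q(Xe_0)+\kappa_1\|Xe_1-AXe_0\|^2
\end{equation}
for a fixed quadratic form $q$. Put $a=\operatorname{Re}(Ax_0)_1$. Testing \eqref{eq:CE} with $E_{11}$, we get
\[
\dot\rho_{11}=\nL E_{11}\cdot(\nL\lambda)\rho_0+O(t\|\lambda\|)=\kappa_1(\ell_1(t)-a)+O(U(t)).
\]
If $\ell_1(0^+)\le a$, then $\ell_1-a\le0$ everywhere and $\ell_1-a\le-\theta$ on $[2T,3T]$. This would give $\rho_{11}(3T)\le-\kappa_1T\theta+o(T\theta)<0$. Therefore $\ell_1(0^+)>a$.

\smallskip\noindent\emph{Step 4: a competitor.}
By \eqref{eq:prop} and Fatou's lemma, for a.e.\ $R>0$ there is a further subsequence along which $\|\lambda(TR)P_j\|=O(\beta_j)$ for $2\le j\le d$. Fix such an $R$. For $\eta\ge0$, let $z=z^\eta$ solve the triangular system
\[
\dot z_j=-\tfrac12\kappa_{j+1}z_{j+1}^2-\eta\quad\text{on }[0,R],\qquad z_j(R)=w_j(R)+\eta\qquad(1\le j\le d),
\]
with $z_{d+1}=0$. Fix $\eta>0$ and define a Hermitian path $\tilde\lambda$ on $[0,TR]$ as follows. For distinct $i,j\ge2$,
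\[
\tilde\lambda_{11}(Ts)=\ell_1(T)+\theta z_1(s),\qquad\tilde\lambda_{jj}(Ts)=\beta_jz_j(s),\qquad\tilde\lambda_{j1}=(Ax_0)_j,\qquad\tilde\lambda_{ij}=0 .
\]
The remaining column solves $\frac d{dt}\tilde\lambda e_0=-\frac12\Gamma(\tilde\lambda)e_0$, with $\tilde\lambda(TR)e_0=\lambda(TR)e_0$. As long as this column is bounded, so is $(\nL\tilde\lambda)e_0$, and then $\Gamma(\tilde\lambda)e_0=O(\beta_d)$. By \eqref{eq:scales}, the solution exists on $[0,TR]$, and $\tilde\lambda e_0=x_0+o(\theta)$.

The matrix $\tilde\lambda(TR)-\lambda(TR)$ vanishes in row and column $0$. In the remaining block, the diagonal entries are $\beta_j(\eta+o(1))$, the entries $(1,j)$ with $j\ge2$ are $O(1)$, and the entries $(i,j)$ with $2\le i<j$ are $O(\beta_i)$. Multiplied on both sides by $\diag(\beta_j^{-1/2})$, this block tends to $\eta I$ by \eqref{eq:scales}. Hence $\tilde\lambda(TR)\ge\lambda(TR)$ for small $\eps$.

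The matrix $\frac d{dt}\tilde\lambda+\frac12\Gamma(\tilde\lambda)$ also vanishes in row and column $0$. By \eqref{eq:tri}, for $j\ge1$ and uniformly in $s$,
\[
\beta_{j+1}^{-1}[L_k,\tilde\lambda(Ts)]e_j\to-(L_k)_{j+1,j}\,z_{j+1}(s)\,e_{j+1},
\]
the limit being $0$ for $j=d$. So the remaining block, multiplied on both sides by $\diag(\beta_{j+1}^{-1})$, tends uniformly to $\diag(\dot z_j+\frac12\kappa_{j+1}z_{j+1}^2)=-\eta I$. Thus, for small $\eps$, replacing $\lambda$ by $\tilde\lambda$ on $(0,TR)$ gives an element of $\cB_*$.

\smallskip\noindent\emph{Step 5: comparison.}
Since $\lambda$ is a maximizer, $\ell_0(0^+)\le\tilde\lambda_{00}(0)$. Consequently,
\[
\int_0^{TR}\Gamma(\lambda)_{00}\,dt\le2\bigl(\ell_0(0^+)-\ell_0(TR)\bigr)\le\int_0^{TR}\Gamma(\tilde\lambda)_{00}\,dt .
\]
For $X=\lambda(t)$ and for $X=\tilde\lambda(t)$, we have $Xe_0=x_0+o(\theta)$, and $Xe_1$ is bounded. Up to errors $o(\theta)$, we may therefore replace $Xe_0$ by $x_0$ in \eqref{eq:square}, and the components of $Xe_1-Ax_0$ of index $0$ agree for the two choices of $X$. The components of index $j\ge2$ vanish for $X=\tilde\lambda$. Hence
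\[
\Gamma(\lambda)_{00}-\Gamma(\tilde\lambda)_{00}\ge\kappa_1(\ell_1-\tilde\lambda_{11})(\ell_1+\tilde\lambda_{11}-2a)-o(\theta).
\]
Here $\ell_1-\tilde\lambda_{11}=\theta(w_1^\eps-z_1)$, the function $w_1^\eps-z_1$ is bounded below on $(0,R)$, and the last factor tends uniformly to $2(\ell_1(0^+)-a)>0$. Fatou's lemma gives $\int_0^R(w_1-z_1^\eta)\,ds\le0$. Letting $\eta\to0$, we get the same inequality for $z^0_1$.

On the other hand, \eqref{eq:limit} and downward induction give $w_j\ge z_j^0$ on $(0,R)$ for all $j$, where $z^0_j\ge0$ for $j\ge2$. So $w_1=z_1^0$ a.e., and then \eqref{eq:limit} forces $w_2=z_2^0,\dots,w_d=z_d^0$ a.e. By monotonicity these identities hold everywhere on $(0,R)$. Since $R$ can be arbitrarily large, $\dot w_j=-\frac12\kappa_{j+1}w_{j+1}^2$ on $(0,\infty)$. Thus $w_d$ is constant, and it vanishes because it tends to $0$ at infinity. In the same way $w_{d-1}=\dots=w_2=0$. So $w_1$ is constant, which contradicts $w_1(1)-w_1(2)=1$.
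\end{proof}

\section{Optimality of the results}

We give three examples, in each of which $\ker(\nL)=\mathbb RI$. The first shows that the supremum in the duality theorem of \cite{CGGT} is in general not attained.

\begin{prop}\label{pr:jump}
In the anticommutator case with $n=5$, there are $L_k$ and $\rho_0,\rho_1\in\cD_+$ for which no maximizer is continuous. The geodesic leaves $\cD_+$ and is not of class $C^2$.
\end{prop}

\begin{proof}
Consider the cycle with vertices $-2,-1,0,1,2$. Give weight $q_{ij}=1$ to each edge, except that $q_{2,-2}=\frac34$, and let $L_{ij}=\sqrt{q_{ij}}(E_{ij}+E_{ji})$. For $\rho=\diag(r_i)$, $\lambda=\diag(\ell_i)$ and $m=(\nL\lambda)\rho$, the continuity equation and the equation $\dot\lambda+\frac12\Gamma(\lambda)=0$ become
\[
\dot r_i=\sum_jq_{ij}(r_i+r_j)(\ell_i-\ell_j),\qquad\dot\ell_i=-\frac12\sum_jq_{ij}(\ell_i-\ell_j)^2 .
\]
Solve this system for small $t\ge0$, starting from $r=(\frac12,0,0,0,\frac12)$ and $\ell=(-2,-2,-1,2,2)$. At $t=0$ we have $\dot\ell_{\pm2}=-6$, $\dot\ell_1=-\frac92$ and $\dot\ell_{-1}=-\frac12$. Hence
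\[
r_1\sim\tfrac38t^2,\qquad r_{-1}\sim\tfrac{11}8t^2,\qquad\dot r_0\sim-3\cdot\tfrac38t^2+\tfrac{11}8t^2=\tfrac14t^2 ,
\]
so $\rho(t)>0$ on some interval $(0,\delta]$. Extend the solution to $[-\delta,0)$ by $r_i(t)=r_{-i}(-t)$ and $\ell_i(t)=-\ell_{-i}(-t)$, which is a symmetry of the system. Then $\rho$ is continuous, and the only discontinuity of $\lambda$ is the jump of $\ell_0$ from $1$ to $-1$. Thus \eqref{eq:KKT} holds with $\mu$ equal to $2E_{00}$ times the Dirac mass at $0$.

Map $[-\delta,\delta]$ affinely onto $[0,1]$, and multiply $\lambda$ and $m$ by $2\delta$. By Lemma~\ref{le:weak}, we obtain the minimizer and a maximizer for a pair of endpoints in $\cD_+$. Since $\rho(t)>0$ for $t\ne\frac12$, \eqref{eq:opt} shows that every maximizer has the same gradient as $\lambda$ a.e., and this gradient jumps. So does $\ddot r_1$.
\end{proof}

The second example shows that Theorem~\ref{thm:rate} is sharp. In particular, there is no $p>1$ for which $L^p$ can replace $L^1$ in Theorem~\ref{thm:main} in all dimensions.

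\begin{prop}\label{pr:blow}
Let $n\ge4$ and $\gamma=1/(2^{n-2}-1)$. In the anticommutator case there are $L_k$, a pure state $\rho_0$ and $\rho_1\in\cD_+$ such that every maximizer satisfies $\limsup_{t\to0}t^{1-\gamma}\|\lambda(t)\|>0$.
\end{prop}

\begin{proof}
Let $d=n-1$, $L_0=E_{00}$, $L_j=E_{j-1,j}+E_{j,j-1}$ for $1\le j\le d$, and $\rho_0=E_{00}$. Let $\mathcal E$ be the space of real symmetric matrices whose only off-diagonal entries are in positions $(0,d)$ and $(d,0)$. Take $\rho_1=(1-\eps)\rho_0+\eps\sigma$, where $\sigma\in\mathcal E\cap\cD_+$ and $\sigma_{0d}\ne0$. By convexity $i_0=O(\eps)$, so for small $\eps$ the geodesic satisfies $\rho_{00}\ge\frac12$ on $[0,1]$.

Suppose that a maximizer is $o(t^{-1+\gamma})$. The problem is invariant under complex conjugation, and under conjugation by diagonal sign matrices whose first and last entries agree. The fixed space of this finite group is $\mathcal E$. By uniqueness $\rho(t)\in\mathcal E$, and after averaging we may assume that $\lambda(t)\in\mathcal E$. Write
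\[
r_j=\rho_{jj},\quad y=\rho_{0d},\quad S_j=\sum_{i\ge j}r_i,\qquad\ell_j=\lambda_{jj},\quad b=\lambda_{0d},\quad v_j=\ell_j-\ell_{j-1}.
\]
With $\kappa=2r_0+2r_d+r_1+r_{d-1}$ and $g=\frac12(v_d-v_1)\in L^1$, a direct computation gives
\[
Q_\rho(\nL\lambda)=\sum_{j=1}^d(r_{j-1}+r_j)v_j^2+\kappa b^2+4gby .
\]
Therefore \eqref{eq:CE} and \eqref{eq:KKT} imply, for $2\le j\le d-1$,
\begin{gather}
\dot y=\tfrac12\kappa b+gy,\qquad db=-gb\,dt+\frac y{r_0}\,d\mu_{dd},\qquad\dot S_d=(r_{d-1}+r_d)v_d+by,\label{eq:ex1}\\
\dot S_j=(r_{j-1}+r_j)v_j,\qquad-d\ell_j=\tfrac12\bigl(v_j^2+v_{j+1}^2+O(b^2)\bigr)dt+d\mu_{jj},\qquad r_j\,d\mu_{jj}=0 .\label{eq:ex2}
\end{gather}

\smallskip\noindent\emph{Step 1: the coherence $y$ forces a flux to the last vertex.}
By Lemma~\ref{le:first}, $b$ has a limit $b_0$ at $0$. Also $\int_0^{1/2}t\,d\mu_{dd}<\infty$, because $\ell_d$ is monotone and integrable. Suppose that $b_0=0$, and let $\bar b(t)=\sup_{(0,t]}|b|$. By \eqref{eq:ex1}, $|y(t)|\le Ct\bar b(t)$ and
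\[
\bar b(t)\le\bar b(t)\Bigl(\int_0^t|g|\,ds+C\int_{(0,t]}s\,d\mu_{dd}\Bigr).
\]
So $b=y=0$ near $0$. The same argument can be restarted at any later time, which gives $y(1)=0$, a contradiction. Thus $b_0\ne0$.

It follows that $y\sim b_0t$ and $\int_0^tby\,ds\sim\frac12b_0^2t^2$, whereas $r_d\ge y^2$ because $\rho\ge0$. Hence $\int_0^tby\,ds\le\frac23S_d(t)$ for small $t$, and
\begin{equation}\label{eq:chain}
ct^2\le S_j(t)\le3\int_0^tS_{j-1}|v_j|\,ds\quad(2\le j\le d),\qquad S_1(t)\le Ct .
\end{equation}
Lemma~\ref{le:first}(iii) gives $\ell_j,v_j=O(t^{-1+2^{1-j}})$ for $j\ge1$. By \eqref{eq:chain}, $S_j=O(t^{2-2^{1-j}})$.

\smallskip\noindent\emph{Step 2: descent along the path.}
Let $\gamma_j=(1+\gamma)2^{1-j}$, so that $\gamma_d=\gamma$. We claim that $\ell_j=o(t^{-1+\gamma_j})$ for $2\le j\le d$. This holds for $j=d$ by assumption. Suppose that it holds for $j+1$, where $2\le j<d$.

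We first show that $\ell_j(\tau^-)=o(\tau^{-1+\gamma_j})$ as $\tau\to0$ through zeros of $r_j$. Otherwise $\ell_j(\tau^-)\ge\eta\tau^{-1+\gamma_j}$ along a sequence of zeros, for some $\eta>0$. Since $\ell_j$ is monotone and $\ell_{j-1}=O(t^{-1+2^{2-j}})$, we then have $v_j\ge0$ on $(\tau',\tau)$. Here $\tau'=0$ if $j=2$, while for $j\ge3$ we can take $\tau'=C\tau^p$ with $p=(1-\gamma_j)/(1-2^{2-j})$. As $\gamma_j\le\frac83\,2^{-j}$, we have $p(2-2^{-j})>2$. By \eqref{eq:ex2}, $S_j$ is nondecreasing on $[\tau',\tau]$, and so \eqref{eq:chain} gives
\[
S_{j+1}(\tau)\le C(\tau')^{2-2^{-j}}+3S_j(\tau)\int_0^\tau|v_{j+1}|\,ds=o(\tau^2)+o(S_j(\tau))=o(S_j(\tau)).
\]
This contradicts $r_j(\tau)=0$.

Given $t$, let $\tau$ be the first zero of $r_j$ in $[t,\frac12]$, or $\tau=\frac12$ if there is none. By \eqref{eq:ex2},
\[
\ell_j(t)\le\ell_j(\tau^-)+\frac12\int_t^{1/2}(v_j^2+v_{j+1}^2+C)\,ds .
\]
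The integrand is $o(s^{-2+\gamma_j})$, because $\gamma_j=2\gamma_{j+1}<2^{2-j}\le1$. Both terms are therefore $o(t^{-1+\gamma_j})$, which proves the claim.

Consequently $v_j=o(t^{-1+\gamma_j})$ for $2\le j\le d$. Since $\gamma_2+\dots+\gamma_d=1$, iterating the upper bound in \eqref{eq:chain} gives $S_d=o(t^2)$. This contradicts the lower bound in \eqref{eq:chain}.
\end{proof}

The last example shows that the hypothesis of Theorem~\ref{thm:main}(iii) cannot be removed.

\begin{prop}\label{pr:harm}
For $n=2$ and the harmonic mean $\Lambda_k=H_{1/2}$, there are $L_k$ and two pure states which are joined by more than one minimizer.
\end{prop}

\begin{proof}
Let $\sigma_x,\sigma_y,\sigma_z$ be the Pauli matrices. Take $L_1=\sigma_y$, $L_2=\sigma_z$, $\rho_0=\frac12(I+\sigma_z)$ and $\rho_1=\frac12(I-\sigma_z)$. Along an admissible path, let $z=\langle\sigma_z;\rho\rangle$. By concavity and invariance under conjugation by $\sigma_z$,
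\[
Q_\rho(\nL\sigma_z)\le Q_{(I+z\sigma_z)/2}(\nL\sigma_z)=4(1-z^2).
\]
Thus $\dot z^2\le8(1-z^2)F(\rho,m)$, and so $i_0\ge\pi^2/8$. The two paths
\[
\rho^\pm(t)=\tfrac12\bigl(I+\cos(\pi t)\,\sigma_z\pm\sin(\pi t)\,\sigma_x\bigr),\qquad m_1^\pm=\mp\tfrac{i\pi}2\rho^\pm,\quad m_2^\pm=0,
\]
are admissible. Since $m_1^\pm=M_{\rho^\pm}(\mp\frac{i\pi}2I)$, both have $F\equiv\pi^2/8$.
\end{proof}

\section{Conclusions and further research}

The duality theorems of \cite{CGGT,Wirth} extend to singular states, and the supremum becomes a maximum once monotone potentials are admitted. The maximizer determines the geodesic, whether or not the geodesic meets the boundary. In the anticommutator case, both jumps and unbounded growth of the potential do occur.

Some questions remain. For $n=3$ we have only the bound $t^{-1/2}$, which we do not expect to be optimal, and we have not determined the optimal growth for other means. We do not know exactly which means give uniqueness between singular states: \eqref{eq:P} is sufficient, and uniqueness fails for the harmonic mean. Finally, we have not treated the entropic regularization considered in \cite{Wirth}, and our compactness argument relies on finite dimension.

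\end{document}
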